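\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\iv}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{Greedy bases and equivalence relations for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Eur, Huh, and Larson that valuative, homological, and numerical equivalence of matroids are the same relation. Each of the three is shown to be detected by the ranks of matroids along chains of subsets, or equivalently by their greedy bases. The argument uses submodularity, inclusion-exclusion, and the Euler characteristic of convex sets. We also recover the isomorphism between the valuative group and the homology of the stellahedral variety.
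\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0\le r\le n$ and the ground set $E=\{1,\dotsc,n\}$. Let $\be_S\in\RR^E$ be the indicator vector of a subset $S\subseteq E$. The \emph{base polytope} of a matroid $\M$ on $E$ is
\[
P(\M)=\operatorname{conv}\{\be_B\mid B\text{ a basis of }\M\}.
\]
Let $\mathrm{Mat}_r(E)$ be the group of formal integer combinations $\eta=\sum_i c_i\M_i$ of rank $r$ matroids on $E$. In \cite{EHL}, Eur, Huh, and Larson compare three senses in which such a combination can be trivial. The first is polyhedral.

\begin{definition}
We call $\eta$ \emph{valuatively equivalent to zero} when the indicator functions of the base polytopes satisfy $\sum_i c_i\one_{P(\M_i)}=0$ on $\RR^E$.
\end{definition}

The second comes from the fans of \cite{BHMPW}. Given a chain $\sF$ of proper subsets of $E$ and a set $I\subseteq E$ contained in all of its members, put
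\[
\sigma_{I\le\sF}=\operatorname{cone}\{\be_i\mid i\in I\}+\operatorname{cone}\{-\be_{E\setminus F}\mid F\in\sF\}.
\]
This cone has dimension $|I|+|\sF|$, and these cones make up the \emph{stellahedral fan} $\Sigma_E$. Those for which $I$ is independent in $\M$ and $\sF$ consists of flats of $\M$ make up the \emph{augmented Bergman fan} $\Sigma_\M$. For $\M$ of rank $r$, the weight $[\Sigma_\M]$ is the function on the $r$-dimensional cones of $\Sigma_E$ that is $1$ on the cones of $\Sigma_\M$ and $0$ on the others.

\begin{definition}
We call $\eta$ \emph{homologically equivalent to zero} when $\sum_i c_i[\Sigma_{\M_i}]=0$.
\end{definition}

The third comes from a pairing. For matroids $\M$ and $\N$ on $E$ of ranks $r$ and $n-r$, let $\deg(\M\wedge\N)$ be $1$ if some basis of $\M$ is disjoint from some basis of $\N$, and $0$ otherwise.

\begin{definition}
We call $\eta$ \emph{numerically equivalent to zero} when $\sum_i c_i\deg(\M_i\wedge\N)=0$ for every matroid $\N$ of rank $n-r$ on $E$.
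\end{definition}

By \cite[Theorem 1.4]{EHL}, the three notions agree. We prove this by way of a fourth. An integer-valued function $\varphi$ on the rank $r$ matroids on $E$ is a \emph{chain function} if, for some chain $\sC$ of subsets of $E$, the value $\varphi(\M)$ depends only on the ranks $\rk_\M(S)$ for $S\in\sC$. We write $\varphi(\eta)=\sum_i c_i\varphi(\M_i)$.

\begin{theorem}\label{thm:main}
For $\eta\in\mathrm{Mat}_r(E)$, each of the following statements implies the others.
\begin{enumerate}[label=(\arabic*)]\itemsep 3pt
\item\label{val} $\eta$ is valuatively equivalent to zero.
\item\label{hom} $\eta$ is homologically equivalent to zero.
\item\label{num} $\eta$ is numerically equivalent to zero.
\item\label{chain} $\varphi(\eta)=0$ for every chain function $\varphi$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:proof} we show that
\[
\text{\ref{val}}\Longrightarrow\text{\ref{num}}\Longrightarrow\text{\ref{chain}}\Longrightarrow\text{\ref{val}}
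\qquad\text{and}\qquad
\text{\ref{hom}}\Longleftrightarrow\text{\ref{chain}},
\]
with one identity for each of the five implications. Beyond the basic properties of rank and closure, we use only the classical facts in Section~\ref{sec:prelim}, all of which are proved there.

The proof in \cite{EHL} takes place on the toric variety $X_E$ of $\Sigma_E$. It identifies the valuative group with a polytope algebra, the polytope algebra with the $K$-ring of $X_E$, and the $K$-ring with the cohomology ring, by an exceptional isomorphism built from equivariant localization. It then computes Chern classes of augmented tautological classes to reach \ref{hom}, and uses a product formula and Poincar\'e duality to reach \ref{num}. Eur and Larson extended the equivalence of \ref{val} and \ref{hom} to polymatroids, again through $K$-theory \cite{EL}. Earlier, Hampe had proved Poincar\'e duality for the ring spanned by the Bergman fans of loopless matroids \cite{Ham17}, and Larson has since given an elementary proof of Poincar\'e duality for augmented Chow rings by a straightening law \cite{Lar}. The proof below needs no ring structure, no duality theorem, and no basis of the valuative group.

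The closest combinatorial precedent is the work of Derksen and Fink, to whom the equivalence of \ref{val} and \ref{chain} is due \cite[Proposition 5.3 and Corollary 5.6]{DF}. We reprove it along the way. The equivalence of \ref{hom} and \ref{chain} is a labeled form of the theorem of Bonin and Kung that the $\mathcal G$-invariant and the catenary data of a matroid determine each other \cite{BK}. Greedy bases are also present in \cite{BEST,EHL}, where they describe the tautological classes at torus-fixed points. The sources of the individual devices are listed in Remark~\ref{rem:sources}. Our contribution is to show that these devices, applied directly to the weights $[\Sigma_\M]$ and to the pairing, are enough for the whole theorem.

The word ``homological'' is explained by a companion result, \cite[Theorem 1.5]{EHL}, which we recover in Section~\ref{sec:homology}. Let $\mathrm{Val}_r(E)$ be the quotient of $\mathrm{Mat}_r(E)$ by valuative equivalence.

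\begin{theorem}\label{thm:iso}
Sending $\M$ to $[\Sigma_\M]$ gives an isomorphism $\mathrm{Val}_r(E)\simeq H_{2r}(X_E,\ZZ)$.
\end{theorem}

Theorem~\ref{thm:iso} plays no part in our proof of Theorem~\ref{thm:main}. The formula for the intersection product in \cite[Theorem 1.6]{EHL} is neither used nor reproved here.

\subsection*{Notation}
We write $\rk_\M$ and $\cl_\M$ for rank and closure in $\M$, and $x(S)=\sum_{i\in S}x_i$ for $x\in\RR^E$. The symbol $\iv{Q}$ is $1$ if the statement $Q$ is true and $0$ if it is false. Chains of subsets may be empty.

\section{Matroid and convexity preliminaries}\label{sec:prelim}

Everything in this section is classical. A reader who knows the statements can go straight to Section~\ref{sec:proof}.

\subsection{Greedy bases and nested matroids}

Let $\prec$ be a total order on $E$, and let $\M$ have rank $r$. The \emph{greedy basis} $B_\prec(\M)=\{b_1\prec\dots\prec b_r\}$ is defined by taking $b_j$ to be the first element outside $\cl_\M\{b_1,\dotsc,b_{j-1}\}$. An initial segment of $\prec$ that meets this basis in $\{b_1,\dotsc,b_j\}$ lies in the closure of these elements. Therefore
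\begin{equation}\label{eq:greedy}
|B_\prec(\M)\cap S|=\rk_\M(S)\quad\text{for every initial segment $S$ of $\prec$.}
\end{equation}

The matroids in the next lemma are known as \emph{nested} or \emph{Schubert} matroids.

\begin{lemma}\label{lem:nested}
Let $\sC$ be a chain of subsets of $E$, with an integer $a_S\ge0$ for each $S\in\sC$. The sets $J\subseteq E$ with $|J\cap S|\le a_S$ for all $S\in\sC$ are the independent sets of a matroid.
\end{lemma}

\begin{proof}
Order $E$ so that the members of $\sC$ are initial segments. Given two such sets with $|J|<|J'|$, let $e$ be the last element of $J'\setminus J$. If $e\in S\in\sC$, then $J'\setminus S\subseteq J\setminus S$, so $|J\cap S|<|J'\cap S|\le a_S$. Hence $e$ can be added to $J$.
\end{proof}

\subsection{Base polytopes and the Euler characteristic}

The next two lemmas are due to Edmonds \cite{Edm70}. For the second we adapt the familiar induction usually attributed to Woodall.

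\begin{lemma}\label{lem:ineq}
A point $x$ lies in $P(\M)$ if and only if $x(E)=\rk_\M(E)$ and $x(S)\le\rk_\M(S)$ for all $S\subseteq E$.
\end{lemma}

\begin{proof}
The vertices of $P(\M)$ satisfy these conditions. Suppose that $x$ satisfies them, let $w\in\RR^E$, and choose $\prec$ so that the coordinates of $w$ weakly decrease. Then $w$ is a multiple of $\be_E$ plus a nonnegative combination of vectors $\be_S$ with $S$ an initial segment, so $\langle w,x\rangle\le\langle w,\be_{B_\prec(\M)}\rangle$ by \eqref{eq:greedy}. Thus no hyperplane strictly separates $x$ from $P(\M)$.
\end{proof}

\begin{lemma}\label{lem:edmonds}
For matroids $\M$ and $\N$ on $E$ of ranks $r$ and $n-r$,
\[
\deg(\M\wedge\N)=\iv{P(\M)\cap(\be_E-P(\N))\ne\emptyset}.
\]
\end{lemma}

\begin{proof}
Disjoint bases give a common vertex of the two polytopes. Conversely, a common point gives
\begin{equation}\label{eq:cover}
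\rk_\M(S)+\rk_\N(S)\ge|S|\quad\text{for all }S\subseteq E.
\end{equation}
We show by induction on $|E|$, for matroids of any ranks, that \eqref{eq:cover} yields a partition of $E$ into an independent set of $\M$ and an independent set of $\N$. When the ranks add up to $n$, both parts are bases.

Pick $e\in E$. There cannot be sets $S,T\subseteq E\setminus e$ with
\[
\rk_\M(S\cup e)+\rk_\N(S)\le|S|\quad\text{and}\quad\rk_\M(T)+\rk_\N(T\cup e)\le|T|,
\]
since by submodularity and \eqref{eq:cover} the left sides add up to at least $|S\cup T\cup e|+|S\cap T|=|S|+|T|+1$. By symmetry, assume that there is no such $S$. Then $e$ is not a loop of $\M$ (take $S=\emptyset$), and the pair $\M/e$, $\N\setminus e$ satisfies \eqref{eq:cover}. Partition $E\setminus e$ by induction, and add $e$ to the first part.
\end{proof}

The last lemma is Hadwiger's construction of the Euler characteristic \cite{Had55}.

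\begin{lemma}\label{lem:euler}
If finitely many compact convex sets $K_i\subseteq\RR^n$ satisfy $\sum_i c_i\one_{K_i}=0$, then $\sum_i c_i\iv{K_i\ne\emptyset}=0$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n>0$, let $J_i\subseteq\RR$ be the projection of $K_i$ to the last coordinate. Induction, applied in each hyperplane $x_n=t$, gives $\sum_i c_i\one_{J_i}(t)=0$. Subtracting the same equation at $t+\epsilon$, for small $\epsilon>0$, shows that the $c_i$ for which $J_i$ has right endpoint $t$ add up to zero. Now sum over $t$.
\end{proof}

\section{Chain functions and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a total order $\prec$ on $E$ and an $r$-element subset $B$, set
\[
g_{\prec,B}(\M)=\iv{B_\prec(\M)=B}.
\]
Every chain consists of initial segments of some order $\prec$, and by \eqref{eq:greedy} the ranks of its members are then determined by $B_\prec(\M)$. So every chain function is an integer combination of the functions $g_{\prec,B}$. To verify \ref{chain}, it is therefore enough to show that $g_{\prec,B}(\eta)=0$ for all $\prec$ and $B$.

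\subsection{Valuative and numerical equivalence}

\begin{proof}[Proof that \ref{val} implies \ref{num}]
Let $\N$ have rank $n-r$. Multiplying $\sum_i c_i\one_{P(\M_i)}=0$ by the indicator function of $\be_E-P(\N)$ gives $\sum_i c_i\one_{K_i}=0$, where $K_i=P(\M_i)\cap(\be_E-P(\N))$. By Lemmas~\ref{lem:edmonds} and~\ref{lem:euler},
\[
\sum_i c_i\deg(\M_i\wedge\N)=\sum_i c_i\iv{K_i\ne\emptyset}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof that \ref{num} implies \ref{chain}]
Fix $\prec$. Partially order the $r$-element subsets of $E$ by declaring $B\le A$ if $|B\cap S|\ge|A\cap S|$ for every initial segment $S$. Let $\N_A$ be the matroid of Lemma~\ref{lem:nested} given by the bounds $|J\cap S|\le|S\setminus A|$ on all initial segments. The set $E\setminus A$ is independent and attains the bound for $S=E$, so $\N_A$ has rank $n-r$. Its bases are the complements of the sets $B\le A$. Thus $\deg(\M\wedge\N_A)=1$ exactly when $\M$ has a basis $B\le A$. By \eqref{eq:greedy}, we have $B_\prec(\M)\le B$ for every basis $B$ of $\M$. Hence
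\begin{equation}\label{eq:pairing}
\deg(\M\wedge\N_A)=\iv{B_\prec(\M)\le A}=\sum_{B\le A}g_{\prec,B}(\M).
\end{equation}
So \ref{num} gives $\sum_{B\le A}g_{\prec,B}(\eta)=0$ for every $A$, and $g_{\prec,A}(\eta)=0$ follows by induction along the partial order.
\end{proof}

\begin{proof}[Proof that \ref{chain} implies \ref{val}]
Fix $x\in\RR^E$. We may assume that $x(E)=r$, as otherwise $x$ lies in no $P(\M_i)$. We claim that
\begin{equation}\label{eq:polytope}
\one_{P(\M)}(x)=\sum_{\sC}(-1)^{|\sC|}\,\iv{\rk_\M(S)<x(S)\text{ for all }S\in\sC},
\end{equation}
where $\sC$ runs over all chains of subsets of $E$. Each summand is a chain function of $\M$, so the claim suffices.

Let $f(S)=\rk_\M(S)-x(S)$, and call $S$ \emph{violated} if $f(S)<0$. The right side of \eqref{eq:polytope} counts the chains of violated sets with signs. If $x\in P(\M)$, only the empty chain contributes. If not, choose a set $A$ minimizing $f$, which is violated by Lemma~\ref{lem:ineq}. Whenever $S$ is violated, so is $S\cup A$, because submodularity gives
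\[
f(S\cup A)\le f(S)+f(A)-f(S\cap A)\le f(S).
\]
Given a chain of violated sets, let $S$ be its largest member not containing $A$, or $S=\emptyset$ if there is none. Each member of the chain is contained in $S$ or contains $S\cup A$. So we get another chain of violated sets by inserting $S\cup A$ if it is absent and deleting it if it is present. This operation does not change $S$. It is therefore a sign-reversing involution, and the sum is zero.
\end{proof}

\subsection{Homological equivalence}

By a \emph{flag} we mean a chain $\sF\colon F_0\subsetneq\dots\subsetneq F_r=E$, in which $F_0$ may be empty. Let $\sigma_\sF$ be the $r$-dimensional cone $\sigma_{\emptyset\le\{F_0,\dotsc,F_{r-1}\}}$. It belongs to $\Sigma_\M$ exactly when every $F_j$ is a flat of $\M$, and in that case $\rk_\M(F_j)=j$ for all $j$.

\begin{proof}[Proof that \ref{hom} implies \ref{chain}]
Fix $\prec$ and $B=\{b_1\prec\dots\prec b_r\}$. It is enough to show that
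\begin{equation}\label{eq:flags}
g_{\prec,B}(\M)=\sum_{\sF}[\Sigma_\M](\sigma_\sF),
\end{equation}
where $\sF$ runs over the flags in which $b_j$ is the first element outside $F_{j-1}$ for $j=1,\dotsc,r$. In any such flag $b_j\in F_j\setminus F_{j-1}$, since $b_j\prec b_{j+1}$ for $j<r$ and $F_r=E$. If the flag consists of flats, it follows that $F_j=\cl_\M\{b_1,\dotsc,b_j\}$ for all $j$. So at most one term of the sum is nonzero, and if there is one, then $B$ is the greedy basis by definition. Conversely, if $B$ is the greedy basis, these closures form a flag that contributes $1$.
\end{proof}

\begin{proof}[Proof that \ref{chain} implies \ref{hom}]
Fix a cone $\sigma_{I\le\sF}$ with $\sF\colon F_1\subsetneq\dots\subsetneq F_k$, and put $F_{k+1}=E$. By descending induction on $j$, the sets $F_j$ are all flats if and only if $\cl_\M(F_j)\cap F_{j+1}=F_j$ for $j=1,\dotsc,k$. A set $G$ with $F_j\subseteq G\subseteq F_{j+1}$ has the same rank as $F_j$ exactly when $G\subseteq\cl_\M(F_j)\cap F_{j+1}$. Inclusion-exclusion therefore gives
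\begin{equation}\label{eq:cone}
\iv{\sigma_{I\le\sF}\in\Sigma_\M}
=\iv{\rk_\M(I)=|I|}\prod_{j=1}^k\ \sum_{F_j\subseteq G_j\subseteq F_{j+1}}(-1)^{|G_j\setminus F_j|}\,\iv{\rk_\M(G_j)=\rk_\M(F_j)}.
\end{equation}
When the product is expanded, each term depends only on the ranks along a chain $I\subseteq F_1\subseteq G_1\subseteq\dots\subseteq F_k\subseteq G_k$. So the value of $[\Sigma_\M]$ on any fixed cone is a sum of chain functions of $\M$, and \ref{hom} follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:sources}
Ardila, Fink, and Rinc\'on obtained matroid valuations by asking whether $P(\M)$ meets a fixed convex set \cite{AFR}. The minimality of the greedy basis, used in \eqref{eq:pairing}, is Gale's theorem \cite{Gal68}. Expansions of $\one_{P(\M)}$ over chains go back to \cite{DF}, and \eqref{eq:polytope} is a form of the expansion into half-open polytopes of Fink, Shaw, and Speyer \cite{FSS}. The involution that proves it is the counting version of Quillen's conical contraction $S\subseteq S\cup A\supseteq A$ \cite{Qui78}. The flag singled out in \eqref{eq:flags} is the unique increasing chain for the usual edge labeling of a geometric lattice; see \cite{Bjo80}. Inclusion-exclusion is used to detect flats, as in \eqref{eq:cone}, by Fink and Olarte \cite[Section 5]{FO}.
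\end{remark}

\section{The valuative group and Minkowski weights}\label{sec:homology}

An integer-valued function $w$ on the $r$-dimensional cones of $\Sigma_E$ is a \emph{Minkowski weight} if, for every $(r-1)$-dimensional cone $\tau$ and every linear form $\ell$ vanishing on $\tau$,
\begin{equation}\label{eq:balance}
\sum_{\sigma\supset\tau}w(\sigma)\,\ell(u_\sigma)=0.
\end{equation}
Here $u_\sigma$ is the generator $\be_i$ or $-\be_{E\setminus F}$ of $\sigma$ that is not in $\tau$. Two known facts give Theorem~\ref{thm:iso} its meaning. First, the fan $\Sigma_E$ is projective and unimodular, and each $[\Sigma_\M]$ is a Minkowski weight \cite[Section 2]{BHMPW}. Second, the group of $r$-dimensional Minkowski weights on such a fan is identified with the homology in degree $2r$ of its complex toric variety \cite{FS97}.

After Theorem~\ref{thm:main}, it remains to show that the $[\Sigma_\M]$ generate the Minkowski weights. We use a triangularity argument with nested matroids, in the spirit of \cite{Ham17} and \cite{Lar}. Call a flag $\sF$ \emph{standard} if, whenever $0<j<r$ and $F_j\setminus F_{j-1}$ is a single element, that element is the largest of $F_{j+1}\setminus F_{j-1}$ in the usual order on $E$.

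\begin{lemma}\label{lem:standard}
A nonzero Minkowski weight $w$ is nonzero on $\sigma_\sF$ for some standard flag $\sF$.
\end{lemma}

\begin{proof}
We use twice that the sum \eqref{eq:balance} cannot have exactly one nonzero term. Choose $\sigma_{I\le\sF}$ in the support of $w$ with $|I|$ minimal. If $i\in I$, take $\tau=\sigma_{I\setminus i\le\sF}$ and $\ell=x_i$. A second nonzero term has $u_\sigma$ of the form $-\be_{E\setminus G}$, which contradicts minimality. So $I=\emptyset$, and $w(\sigma_\sF)\neq 0$ for some flag $\sF$.

Among these flags, choose one that maximizes $\sum_j\sum_{i\in F_j}i$. If it is not standard, there is $0<j<r$ such that $F_j\setminus F_{j-1}=\{a\}$ and $F_{j+1}\setminus F_j$ has an element $b>a$. Let $\tau$ be the face of $\sigma_\sF$ obtained by omitting $F_j$, and let $\ell=x_a-x_b$. Since $a,b\notin F_0$, neither $\be_a$ nor $\be_b$ spans a cone of $\Sigma_E$ with $\tau$. So a second nonzero term comes from inserting into the chain a set $G\ne F_j$ that contains exactly one of $a$ and $b$, which forces $F_{j-1}\subsetneq G\subsetneq F_{j+1}$. Then $G\setminus F_{j-1}$ contains $b$ or properly contains $\{a\}$. In both cases the elements of $G$ have a larger sum than those of $F_j$, which contradicts maximality.
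\end{proof}

For a flag $\sF$, let $\N_\sF$ be the matroid of Lemma~\ref{lem:nested} given by the bounds $|J\cap F_j|\le j$ for $j=0,\dotsc,r$, and set $\|\sF\|=\sum_j|F_j|$.

\begin{lemma}\label{lem:triangular}
Let $\sF$ be a standard flag. Then $\N_\sF$ has rank $r$, the members of $\sF$ are flats of $\N_\sF$, and every other standard flag $\sG$ of flats of $\N_\sF$ has $\|\sG\|<\|\sF\|$.
\end{lemma}

\begin{proof}
A set with one element from each of $F_1\setminus F_0,\dotsc,F_k\setminus F_{k-1}$ is independent, and stays so when any element outside $F_k$ is added. Hence $F_k$ is a flat of rank $k$.

Let $\sG$ be a standard flag of flats. For a given $k$, choose a basis $J$ of $G_k$, and let $j$ be the largest index with $|J\cap F_j|=j$, so that $0\le j\le k$. Any element outside $F_j\cup J$ can be added to $J$. Therefore $G_k\subseteq F_j\cup J$, and
\[
|G_k|\le|F_j|+(k-j)\le|F_k|.
\]
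It remains to show that $\sG=\sF$ if equality holds for every $k$. Call $k$ a \emph{break} if $k\in\{0,r\}$ or $|F_k\setminus F_{k-1}|\ge2$. At a break $k<r$, equality forces $j=k$, and so $G_k=F_k$. Also $G_r=F_r$. If $k<l$ are consecutive breaks, then by standardness $F_{k+1},\dotsc,F_{l-1}$ are obtained from $F_k$ by adding the largest elements of $F_l\setminus F_k$ one at a time, in decreasing order. The same holds for $\sG$, so $\sG=\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The map is well defined and injective by Theorem~\ref{thm:main}. List the standard flags in weakly increasing order of $\|\sF\|$. By Lemma~\ref{lem:triangular}, the square matrix with entries $[\Sigma_{\N_\sF}](\sigma_\sG)$ is triangular with ones on the diagonal. So any Minkowski weight agrees on the cones of all standard flags with an integer combination of the $[\Sigma_{\N_\sF}]$. By Lemma~\ref{lem:standard}, it equals that combination.
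\end{proof}

\end{document}
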